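# Beyond the balancing formula for mean curvature one surfaces in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossman, Umehara and Yamada proved that the fluxes at the ends of a CMC-1 surface in $\mathbb H^3$ sum to zero. For surfaces with regular ends, we show that this is a special case of a symplectic reciprocity law. It follows that for $n\ge3$ the flux $n$-tuples of such surfaces, over all genera and multiplicities, form a set of dimension exactly $3n$, whereas balancing allows dimension $5n-6$. If irregular ends are permitted, we prove a full converse of the balancing formula: every punctured compact Riemann surface has a complete CMC-1 immersion of finite total curvature with any prescribed flux and monodromy.

## 1. Introduction

Let $M=\overline M\setminus\{p_1,\dots,p_n\}$, where $\overline M$ is a compact connected Riemann surface and $n\ge1$. Put $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$. A *surface* is a conformal, possibly branched, CMC-1 immersion $x:M\to\mathbb H^3$. The word *immersion* alone means that there are no branch points.

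Write $x=FF^*$, where $F$ is Bryant's holomorphic null lift. The form $\alpha=dF\,F^{-1}$ is single-valued on $M$, and the flux of [RUY] is the homomorphism
$$\mathrm{Fl}:H_1(M,\mathbb Z)\to\mathfrak g,\qquad \mathrm{Fl}(\gamma)=-\frac1{2\pi i}\int_\gamma\alpha .$$
Let $\gamma_j$ be a positive loop around $p_j$ and put $\mathrm{Fl}_j=\mathrm{Fl}(\gamma_j)$. The balancing formula [RUY, Theorem 1] is
$$\sum_j \mathrm{Fl}_j=0. \tag{1}$$

### Previous results

The nonexistence theorems of [RUY] combine (1) with local computations at regular ends. Daniel [D] proved that $\mathrm{Fl}$ is equivalent to the flux of Killing fields, and computed it for embedded ends. Pacard and Pimentel [PP] showed that embedded surfaces of given genus with $n$ regular ends form a real analytic variety of formal dimension $3n$. This is the actual dimension at nondegenerate points.

On the existence side, Pirola [Pi] constructed CMC-1 surfaces with prescribed monodromy. Alarcón, Castro-Infantes and Hidalgo [ACH] proved that every open Riemann surface has a complete CMC-1 immersion, and Alarcón and Hidalgo [AH] made it proper. These two existence theorems assert neither finite total curvature nor prescribed flux.

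For minimal surfaces in $\mathbb R^3$, whose flux has three real components rather than six, more is known. Kato, Umehara and Yamada [KUY] realized almost every balanced configuration with catenoidal ends. Alarcón and López [AL] developed an approximation theory for complete minimal surfaces of finite total curvature.

We study the inverse problem in $\mathbb H^3$: which solutions of (1) are realized by surfaces?

### New results

Let $G$, $g$ and $Q$ be the hyperbolic Gauss map, the secondary Gauss map and the Hopf differential. An end is *regular* if it is complete, has finite total curvature, and $G$ extends meromorphically to it. In that case $Q$ has at most a double pole [Br]. The end has *multiplicity* $m$ if $\alpha$ has a pole of order $m+1$. It is embedded exactly when $m=1$ [UY1, Theorem 5.2].

Suppose that $G$ is nonconstant and that the *position* $P=G(p)$ of a regular end $p$ is finite. By Lemma 1 below, there are a coordinate and a lift such that
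$$G=P+z^l,\qquad g=z^\mu h(z),\qquad \mu>0,\quad h(0)\neq0,$$
with $h$ holomorphic. Define
$$a=\frac{l^2-\mu^2}{4l},\qquad b=\operatorname{Res}_p\frac{Q}{dG},\qquad c=\log\frac{\mu|h(0)|}{l}.$$
The flux of the end is
$$-\begin{pmatrix}a+Pb&-2aP-P^2b\\ b&-a-Pb\end{pmatrix}. \tag{2}$$
Its eigenvalues are the real numbers $\pm a$. We call $a$ the *weight*. It is invariant under $SL_2(\mathbb C)$, so it is also defined when $P=\infty$.

A *smooth family with regular ends*, parametrized by a manifold $T$, is a smooth map $x:T\times M\to\mathbb H^3$ with the following properties.

- Each $x_t$ is a surface with regular ends and nonconstant $G_t$, for some complex structure on $\overline M$ that may depend on $t$.
- Near each $p_j$ there is a holomorphic coordinate $z$, depending smoothly on $t$, in which $G_t=P_j(t)+z^{l_j}$. The functions $P_j(t)\in\mathbb C$ and $z^2Q_t/dz^2$ are smooth.

**Theorem A (reciprocity law).** *For every smooth family with regular ends,*
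$$\sum_j\Big(2\operatorname{Re}(dP_j\wedge db_j)+dc_j\wedge d\mu_j\Big)=0\quad\text{on }T. \tag{3}$$
*For the family of rigid motions of one surface, (3) is the balancing formula (1).*

Let $\mathcal F_n\subset\mathfrak g^n$ be the set of tuples $(\mathrm{Fl}_1,\dots,\mathrm{Fl}_n)$ of surfaces whose ends are all regular. We allow any genus, conformal structure, multiplicities and branching. We also allow any finite number of additional regular ends with zero flux.

**Theorem B (regular ends).**

1. *$\mathcal F_n$ has Hausdorff dimension at most $3n$. For $n\ge3$ equality holds, and it is attained by genus zero immersions with $n$ embedded ends.*
2. *For any fixed weights $a_1,\dots,a_n$, the tuples that occur form a set of dimension at most $2n$.*
3. *For almost every choice of positions and weights in $(\mathbb{CP}^1\times\mathbb R)^n$, at most countably many tuples occur.*

**Theorem C (converse of the balancing formula).** *Fix the Riemann surface $M$ and a homomorphism $\Phi:H_1(M,\mathbb Z)\to\mathfrak g$.*

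*(a) For every representation $\rho:\pi_1(M)\to SU(2)$, there is a complete conformal CMC-1 immersion $M\to\mathbb H^3$ of finite total curvature with flux $\Phi$ and monodromy $\rho$.*

*(b) Let $k<n$, and suppose that $\Phi(\gamma_1),\dots,\Phi(\gamma_k)$ have real eigenvalues. Let $m_1,\dots,m_k$ be positive integers. Then there is a complete conformal CMC-1 immersion $M\to\mathbb H^3$ of finite total curvature with flux $\Phi$ whose ends $p_1,\dots,p_k$ are regular, of multiplicities $m_1,\dots,m_k$.*

The classes $\gamma_j$ span a direct summand of $H_1(M,\mathbb Z)$, and their only relation is $\sum\gamma_j=0$. So on every $M$, condition (1) is necessary and sufficient for a tuple to be realized with finite total curvature.

For $n\ge3$, let $\mathcal B_n$ be the set of tuples $(A_j)\in\mathfrak g^n$ with sum zero whose members have nonzero real eigenvalues and are not all proportional. Each $A_j$ ranges over a real 5-manifold. The sum map is a submersion, because $[\mathfrak g,A]+[\mathfrak g,A']=\mathfrak g$ for nonproportional $A,A'$. Thus $\mathcal B_n$ is a manifold of dimension $5n-6$, which exceeds $3n$ when $n\ge4$.

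**Corollary.** *Let $n\ge4$. Almost every tuple in $\mathcal B_n$ is the flux of no surface with only regular ends, in any genus. Yet on every $M$ with $n$ punctures, every tuple in $\mathcal B_n$ is the flux of a complete immersion of finite total curvature with $n-1$ of its ends regular and embedded.*

To my knowledge, Theorems A, B and C are new. Theorems A and B need no embeddedness or nondegeneracy hypothesis.

**Sources of the methods.** The use of Green's identity for Jacobi fields to obtain a symplectic relation comes from Pérez–Ros [PR] and Kusner–Mazzeo–Pollack [KMP], who treated other classes of surfaces. The lower bound in Theorem B uses the ansatz of [KUY] and the perturbation idea of [UY2]. Theorem C combines spinors (compare [BPS]), the Chow–Rashevskii argument from control theory, and a nonabelian version of the period-dominating sprays of [AF, AL].

## 2. Preliminaries

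For $v\in\mathbb C^2$ put
$$N(v)=\begin{pmatrix}v_1v_2&-v_1^2\\ v_2^2&-v_1v_2\end{pmatrix}.$$
The map $N$ is a double cover from $\mathbb C^2\setminus0$ onto the nonzero nilpotent matrices. It satisfies $|N(v)|=|v|^2$ and $N(Av)=AN(v)A^{-1}$ for $A\in SL_2(\mathbb C)$.

We use Bryant's representation in the following form [Br, UY1]. Surfaces are exactly the maps $x=FF^*$, where $F:\widetilde M\to SL_2(\mathbb C)$ is nonconstant and holomorphic, $\det dF=0$, and $F\circ\tau=F\rho(\tau)^{-1}$ for a representation $\rho:\pi_1(M)\to SU(2)$. We call $\rho$ the monodromy. The lift is unique up to a constant right factor in $SU(2)$. We have
$$ds=|F^{-1}dF|,\qquad \alpha=N\big((G,1)^T\big)\,\omega,\qquad Q=\omega\,dG,\qquad g=F^{-1}\cdot G,$$
where the dot is the Möbius action. The total absolute curvature is the spherical area of $g$.

If $G$ is constant, then $\alpha$ is a multiple of one nilpotent matrix. The monodromy is then both unipotent and unitary, so it is trivial and the flux vanishes.

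Suppose $G$ is nonconstant. In a local coordinate put $\xi=(G,1)^T/\sqrt{G'}$ and $y=F^{-1}\xi$. Since $\alpha\xi=0$, we have $y'=F^{-1}\xi'$. Comparing Wronskians gives $y=(g,1)^T/\sqrt{g'}$. Hence, with $S$ the Schwarzian derivative,
$$F=(\xi,\xi')(y,y')^{-1},\qquad S(g)-S(G)=2Q,\qquad ds=(1+|g|^2)\left|\frac Q{dg}\right|. \tag{4}$$
Conversely, the first formula produces a null lift from a pair $(G,g)$ away from their critical points (compare [Sm]).

**Lemma 1.** *Consider a surface on a punctured disc such that $G=P+z^l$ and $Q$ has at most a double pole.*

*(i) Some lift has $g=z^\mu h(z)$, with $\mu>0$, $h$ holomorphic and $h(0)\ne0$. If the surface, $P$ and $z^2Q/dz^2$ depend smoothly on parameters, then locally so do $\mu$ and a suitable choice of $h$.*

*(ii) The total curvature is finite near $0$. The metric is complete at $0$ if and only if $\omega$ has a pole there. The flux is given by (2).*

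*Proof.* Write $Q=(q_{-2}z^{-2}+\cdots)dz^2$. The components of $y$ solve $y''+\frac12S_z(g)y=0$, where
$$\tfrac12S_z(g)=\frac{1-\mu^2}{4z^2}+O(z^{-1}),\qquad \mu^2=l^2-4q_{-2}.$$
This is a regular singular equation with exponents $(1\pm\mu)/2$. The monodromy of $y$ is unitary. So $\mu$ is real and there are no logarithmic solutions. In particular $\mu\ne0$, and we take $\mu>0$.

The Frobenius solution $y_+=z^{(1+\mu)/2}(1+\cdots)$ with the larger exponent depends smoothly on the parameters. So does the lift $F$, if we normalize it by $F(z_0)=x(z_0)^{1/2}$. After a smooth $SU(2)$ change of lift, $y_1$ is therefore a multiple of $y_+$.

The monodromy of $y$ is now triangular and unitary, hence diagonal. Thus $z^{-(1-\mu)/2}y_2$ is single-valued. It has a nonzero limit at $0$, so it is holomorphic there. By Cauchy's formula it is smooth in the parameters. Since $g=y_1/y_2$, this proves (i).

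The form of $g$ shows that its spherical area is finite near $0$. By (4), $ds$ is comparable to $|z|^{l-\mu}|\omega|$. If $\mu\ne l$, then $\omega$ has a pole of order $l+1$ and $ds$ is comparable to $|z|^{-\mu-1}|dz|$. If $\mu=l$, then $ds$ is comparable to $|\omega|$. This gives the completeness criterion.

Finally, $\omega$, $(G-P)\omega$ and $(G-P)^2\omega$ have residues $b$, $q_{-2}/l=a$ and $0$. This gives (2). ∎

## 3. Proof of Theorem A

It suffices to treat a family with two real parameters $s,t$.

**Step 1: Jacobi fields.** Where $G$ is finite and noncritical, use $w=G$ as a coordinate and put
$$\varphi=\log\frac{|dg/dG|}{1+|g|^2}.$$
This function does not depend on the lift. Write $\omega=q\,dw$. Direct differentiation and (4) give
$$\varphi_{w\bar w}=-e^{2\varphi},\qquad \varphi_{ww}-\varphi_w^2=q. \tag{5}$$

Give the Hermitian matrices the Lorentz product with $\langle A,A\rangle=-\det A$. Let $e$ be a unit vector along $(g,1)^T$, and put $\Lambda=Fee^*F^*$. This is smooth on all of $M$, including the branch points. By (4),
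$$\Lambda=e^{\varphi}\begin{pmatrix}|w|^2&w\\ \bar w&1\end{pmatrix}.$$
The identity $x_{z\bar z}=F_zF_z^*$ shows that $\Lambda=\frac14\Delta x$ away from branch points, where $\Delta$ is the Laplacian of the induced metric. So $\Lambda$, $G$ and $\varphi$ vary smoothly with the parameters there, and
$$\langle\Lambda,dx\rangle=0,\qquad \langle\Lambda,x\rangle=-\tfrac12.$$

At a fixed parameter value, define smooth functions on $M$ by
$$u=2\langle\partial_sx,\Lambda\rangle,\qquad v=2\langle\partial_tx,\Lambda\rangle.$$
They are unchanged by parameter-dependent changes of coordinate on $M$. Differentiating $\langle\Lambda,x\rangle=-\frac12$ at fixed $w$ gives $u=\partial_s\varphi|_w$ and $v=\partial_t\varphi|_w$. By (5), on a dense open set both solve
$$f_{w\bar w}=-2e^{2\varphi}f. \tag{6}$$
Hence $u\,{*dv}-v\,{*du}$ is closed on that set, and by continuity on all of $M$.

Write $W_j(f_1,f_2)=\oint(f_1\,{*df_2}-f_2\,{*df_1})$, integrated over a small positive circle around $p_j$. For solutions of (6) this does not depend on the circle. Stokes' theorem gives
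$$\sum_jW_j(u,v)=0. \tag{7}$$

**Step 2: splitting at an end.** Fix an end and drop the index $j$. Let $u^0,v^0$ be the parameter derivatives of $\varphi$ at fixed $z$. Since $w=P+z^l$,
$$u=u^0+u^1,\quad u^1=-2\operatorname{Re}(P_s\varphi_w),\qquad v=v^0+v^1,\quad v^1=-2\operatorname{Re}(P_t\varphi_w).$$
The function $\varphi_w$ solves (6), and therefore so do all four summands. Bilinearity gives
$$W(u,v)=W(u^1,v)+W(u^0,v^1)+W(u^0,v^0). \tag{8}$$

**Step 3: the first two terms.** We have $*df=-i(f_w\,dw-f_{\bar w}\,d\bar w)$. Adding the exact form $-i\,d(f_1f_2)$ to the integrand of $W$ gives
$$W(f_1,f_2)=-2i\oint\big(f_1\,\partial_wf_2\,dw+f_2\,\partial_{\bar w}f_1\,d\bar w\big).$$
If $f$ solves (6), then $f\varphi_{w\bar w}=\frac12f_{w\bar w}$. Also $\oint f_{w\bar w}\,d\bar w=-\oint f_{ww}\,dw$. Therefore
$$W(\varphi_w,f)=i\oint(f_{ww}-2\varphi_wf_w)\,dw.$$

By (5), the expression in parentheses equals $\partial_tq|_z$ when $f=v^0$, and $\partial_tq|_z-P_tq_w$ when $f=v$. The form $dw=lz^{l-1}dz$ is independent of $t$, and $\oint q\,dw=2\pi ib$, while $\oint q_w\,dw=0$. Hence
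$$W(\varphi_w,v)=W(\varphi_w,v^0)=-2\pi b_t.$$
The same holds for $u$ and $u^0$, with $b_s$ in place of $b_t$. Since $v$ and $u^0$ are real,
$$W(u^1,v)=4\pi\operatorname{Re}(P_sb_t),\qquad W(u^0,v^1)=-4\pi\operatorname{Re}(P_tb_s).$$

**Step 4: the last term.** With $r=|z|$, Lemma 1 gives
$$\varphi=(\mu-l)\log r+c+\log\left|\frac{\mu h+zh'}{\mu h(0)}\right|-\log(1+r^{2\mu}|h|^2).$$
So for some $\delta>0$,
$$u^0=\mu_s\log r+c_s+O(r^\delta),\qquad r\partial_ru^0=\mu_s+O(r^\delta),$$
and similarly for $v^0$. Letting $r\to0$ gives $W(u^0,v^0)=2\pi(c_s\mu_t-c_t\mu_s)$. Substituting in (8) and (7) proves (3).

**Step 5: rigid motions.** An infinitesimal rigid motion acts on the sphere at infinity as $f(w)\partial_w$, where $f$ is a polynomial of degree at most two. It fixes $Q$ and $\mu$, and it changes $\omega$ by $-f'(G)\omega$. Thus
$$\dot P=f(P),\qquad \dot b=-f'(P)b-f''a,\qquad\dot\mu=0.$$
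On two such motions $f_1,f_2$, the form $dP\wedge db$ takes the value $-\operatorname{Res}f_3(G)\omega$, where $f_3=f_1f_2'-f_2f_1'$. These brackets span, over $\mathbb R$, all complex polynomials of degree at most two. So for this family, (3) says exactly that $\sum_j\operatorname{Res}_{p_j}\alpha=0$. ∎

## 4. Proof of Theorem B

### 4.1. Upper bounds

Surfaces with constant $G$ contribute only the zero tuple. We cover all other surfaces by countably many smooth families.

Move the surface by an element of a fixed countable dense subgroup of $SL_2(\mathbb C)$ so that $\infty$ is neither a critical value of $G$ nor the position of an end. The marked branched cover $(\overline M,G,(p_j))$ is determined by these finitely many values together with discrete data.

Cover each configuration space of such values by countably many small polydiscs $U$. The marked cover then belongs to one of countably many holomorphic Hurwitz families over such polydiscs. In each family the genus, the number of ends and the $l_j$ are constant. Moreover $G=P_j+z^{l_j}$ in a holomorphically varying coordinate.

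By Lemma 1, $\omega$ lies in $H^0\big(\overline M,K(\sum(l_j+1)p_j)\big)$, where $K$ is the canonical bundle. By Riemann–Roch these spaces have constant dimension, so they form a holomorphic vector bundle $E\to U$. Choose a holomorphically varying base point $o$, away from the ends and the poles of $G$. The surface is determined by the point $(\omega,F(o))\in E\times SL_2(\mathbb C)$.

By Lemma 1 again, a point of $E\times SL_2(\mathbb C)$ gives a surface of the required kind exactly when:

- $\omega$ has a pole at each $p_j$;
- $\omega$ vanishes to order at least two at the poles of $G$;
- the solution of $dF=\alpha F$ with the given value $F(o)$ has monodromy in $SU(2)$;
- $a_j=b_j=0$ for $j>n$.

The first condition is open. The others are real analytic equations, because the monodromy along loops avoiding the ends and the poles of $G$ depends holomorphically on the data.

A real analytic set is a countable union of analytic submanifolds [BM]. After subdividing them and trivializing the family of curves smoothly, each such submanifold $T$ parametrizes a smooth family with regular ends.

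For $j>n$, both $b_j=0$ and $\mu_j=l_j$ are constant on $T$, so these ends contribute nothing to (3). Theorem A therefore says that the map
$$\mathcal D=(P_j,b_j,c_j,\mu_j)_{j\le n}:T\to\mathbb R^{6n}$$
pulls a symplectic form back to zero. Hence $\operatorname{rank}d\mathcal D\le3n$ everywhere.

By (2), the flux tuple is a smooth function of $\mathcal D$. A $C^\infty$ map of rank at most $r$ has image of Hausdorff dimension at most $r$ [Fe, 3.4.3]. Taking the countable union over the families and the isometries gives $\dim\mathcal F_n\le3n$.

For part 2, add the equations that fix $a_1,\dots,a_n$ before decomposing into submanifolds. Then every $d\mu_j$ vanishes, and (3) becomes $\sum_{j\le n}\operatorname{Re}(dP_j\wedge db_j)=0$. So $(P_j,b_j)_{j\le n}$ has rank at most $2n$, and the same argument applies.

For part 3, let $\mathcal E=(P_j,a_j)_{j\le n}:T\to\mathbb R^{3n}$. This map factors through $\mathcal D$. Over a regular value of $\mathcal E$, both differentials have rank $3n$, so they have the same kernel. Thus $\mathcal D$ is constant on each of the countably many components of the fibre. Sard's theorem, applied to all the families and isometries, proves part 3.

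### 4.2. Sharpness

For distinct $z_1,\dots,z_n\in\mathbb C$ and vectors $v_j\in\mathbb C^2$, put
$$\psi(z)=\sum_j\frac{v_j}{z-z_j}.$$
Write $v\odot v'=N(v+v')-N(v)-N(v')$. This product identifies $\operatorname{Sym}^2\mathbb C^2$ with $\mathfrak g$. The form $N(\psi)dz$ is holomorphic at $\infty$, and its residues are
$$R_j=\sum_{i\ne j}\frac{v_j\odot v_i}{z_j-z_i}.$$

**Lemma 2.** *For $n\ge2$, the map $R=(R_1,\dots,R_{n-1})$, from the parameters $(v_j,z_j)$ to $\mathfrak g^{n-1}$, is a submersion on a nonempty Zariski open set.*

*Proof.* For $n=2$ it is a submersion whenever $v_1,v_2$ are independent.

For the inductive step, take a submersive point with $v_1,v_2$ independent. The direction of $\psi$ is nonconstant, so there is a point $z_0$ at which $\psi$ and $\psi'$ are independent. Add the term $\varepsilon v_0/(z-z_0)$ to $\psi$. The new residue is $R_0=\varepsilon\,v_0\odot\psi(z_0)$, and the old residues change by $O(\varepsilon)$.

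The map $(v_0,z_0)\mapsto v_0\odot\psi(z_0)$ is a submersion at $v_0=\psi'(z_0)$. So at $\varepsilon=0$ the differential of $(R_0/\varepsilon,R_1,\dots,R_{n-1})$ is block triangular and surjective. It remains surjective for small $\varepsilon\ne0$. ∎

Let $n\ge3$. Restrict further to the Zariski open set on which the two components of $\psi\prod(z-z_j)$, viewed as binary forms of degree $n-1$, have no common zero. There $N(\psi)dz$ has a double pole at each $z_j$ and no zeros on $\mathbb{CP}^1$.

By Chevalley's theorem, the image of this set under $R$ contains a nonempty Zariski open subset of $\mathfrak g^{n-1}$. The space $\mathfrak h$ of traceless Hermitian matrices is a real form of $\mathfrak g$. So the image contains some $H^0\in\mathfrak h^{n-1}$ with $H^0_1,H^0_2$ independent. Choose a local slice through a preimage of $H^0$ on which $R$ is biholomorphic.

On this slice, solve $dF=\varepsilon N(\psi)F\,dz$ with $F(o)=I$. Continuation along the generators $\gamma_1,\dots,\gamma_{n-1}$ multiplies $F$ on the right by
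$$I+2\pi i\varepsilon R_j+O(\varepsilon^2)=\exp(2\pi i\varepsilon R_j^\varepsilon).$$
Here $R^\varepsilon$ is holomorphic in $\varepsilon$ and in the parameters, and $R^0=R$.

For small real $\varepsilon$ and $H\in\mathfrak h^{n-1}$ near $H^0$, the equation $R^\varepsilon=H$ has a solution $\sigma(\varepsilon,H)$ in the slice, depending analytically on $(\varepsilon,H)$. At this solution the monodromy is unitary. For $\varepsilon\ne0$ we obtain an immersion of the $n$-punctured sphere. By Lemma 1 its ends are regular of multiplicity one.

Move this immersion by $e^B$, with $B\in\mathfrak h$. Its first $n-1$ fluxes, divided by $-\varepsilon$, are
$$e^BR_j(\sigma(\varepsilon,H))e^{-B}.$$
At $\varepsilon=0$, $B=0$, $H=H^0$, the differential of this expression in $(B,H)$ is
$$(\dot B,\dot H)\mapsto\big([\dot B,H^0_j]+\dot H_j\big)_j.$$
The commutators are skew-Hermitian and the $\dot H_j$ are Hermitian. Only $\dot B=0$ commutes with both $H^0_1$ and $H^0_2$. So the differential is injective, and it stays injective for small $\varepsilon\ne0$. Thus $\mathcal F_n$ contains a submanifold of dimension $3+3(n-1)=3n$. ∎

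## 5. Proof of Theorem C

We first show that monodromy and flux can be controlled independently along an interval. For continuous $v:[0,1]\to\mathbb C^2$, solve $F'=FN(v)$ with $F(0)=I$, and put
$$\Theta(v)=\Big(F(1),\int_0^1F'F^{-1}dt\Big)\in\Gamma:=SL_2(\mathbb C)\times(\mathfrak g,+).$$

**Lemma 3.** *Every element of $\Gamma$ equals $\Theta(v)$ for some $v$ supported in $(0,1)$ with the following property. The vectors $d\Theta_v(Cv)$ span the tangent space of $\Gamma$, as $C$ ranges over the continuous $\mathfrak g$-valued functions supported in $(0,1)$.*

*Proof.* For nonzero nilpotent $\nu$, put $X_\nu=(\nu,\nu)\in\operatorname{Lie}\Gamma$. These elements span the diagonal, and $[X_\nu,X_{\nu'}]=([\nu,\nu'],0)$. So they generate $\operatorname{Lie}\Gamma$.

Let $\Gamma_0$ be the group generated by the elements $\exp X_\nu$. The span of the vectors $\operatorname{Ad}(h)X_\nu$, with $h\in\Gamma_0$, is invariant under every $\operatorname{ad}X_\nu$. Hence it is all of $\operatorname{Lie}\Gamma$. Choose a basis $\operatorname{Ad}(h_i)X_{\nu_i}$ from these vectors. The map
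$$\tau\mapsto\prod_ih_i\exp(\tau_iX_{\nu_i})\exp(-X_{\nu_i})h_i^{-1}$$
is locally biholomorphic at $\mathbf 1=(1,\dots,1)$, where its value is the identity. So $\Gamma_0$ is open, and therefore $\Gamma_0=\Gamma$.

Multiply by the desired element and expand every factor in the generators. After relabelling, we obtain a product
$$\exp(\tau_dX_{\nu_d})\cdots\exp(\tau_1X_{\nu_1}) \tag{9}$$
that takes the desired value at $\tau=\mathbf 1$ and is a submersion there.

Write $\nu_i=N(e_i)$. Choose real bump functions $\chi_i$ with $\int\chi_i^2=1$, whose supports are disjoint and lie in increasing order in $(0,1)$. Define $F_\tau$ and $v_\tau$ by
$$F_\tau'=\Big(\sum_i\tau_i\chi_i^2\nu_i\Big)F_\tau,\qquad F_\tau(0)=I,\qquad v_\tau=\sum_i\sqrt{\tau_i}\,\chi_iF_\tau^{-1}e_i.$$
Then $F_\tau^{-1}F_\tau'=N(v_\tau)$, and $\Theta(v_\tau)$ equals (9).

Put $v=v_{\mathbf 1}$. On the support of $\chi_i$, the function $v$ is $\chi_i$ times a nowhere zero vector, and each $\partial v_\tau/\partial\tau_j$ is $\chi_i$ times a continuous vector. For $e\ne0$, the linear map $\mathfrak g\to\mathbb C^2$, $C\mapsto Ce$, is onto and has a right inverse depending continuously on $e$. So each $\partial v_\tau/\partial\tau_j$ at $\mathbf 1$ has the form $Cv$, with $C$ as required. ∎

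We prove (a) and (b) together, taking $k=0$ in case (a).

**Step 1: a skeleton and model ends.** Let $X=\overline M\setminus\{p_{k+1},\dots,p_n\}$. This is an affine curve, because $k<n$. Choose a compact set $\Sigma\subset X$ consisting of:

- a bouquet of loops $\delta_1,\dots,\delta_r$ in $M$, based at $o$, which is a deformation retract of $X$;
- small closed coordinate discs $\Delta_j$ centred at $p_j$, for $j\le k$;
- an arc from $o$ to each $\partial\Delta_j$.

These pieces meet only at the indicated endpoints. Call the loops and arcs *edges*. The set $X\setminus\Sigma$ has no relatively compact component. If we base $\gamma_j$ along the $j$th arc, then $\pi_1(M,o)$ is free on $\delta_1,\dots,\delta_r,\gamma_1,\dots,\gamma_k$.

Every element of $\mathfrak g$ with real eigenvalues is the flux of an unbranched regular end of multiplicity one. Up to conjugation there are three cases.

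- For nonzero eigenvalues, use (4) with $(G,g)=(z,z^\mu)$ and $\mu>1$. The eigenvalues are $\pm(\mu^2-1)/4$.
- For a nonzero nilpotent, use $(G,g)=(z^2,z^2+z^3)$. Then $F$ is single-valued and $\omega=\big(-\frac3{8z^2}-\frac9{32z}+\cdots\big)dz$, so $a=0$ and $b\ne0$.
- For zero, use the horosphere $F=\begin{pmatrix}1&0\\1/z&1\end{pmatrix}$.

Take the model with flux $\Phi(\gamma_j)/m_j$ and precompose it with $z\mapsto z^{m_j}$. This gives the lift $F_j$ of a complete unbranched end on $\Delta_j\setminus\{p_j\}$. It has polynomial growth in $1/|z|$. The form $\alpha_j=dF_jF_j^{-1}$ has a pole of order $m_j+1$ with residue $-\Phi(\gamma_j)$.

In case (b), choose any $\rho:\pi_1(M)\to SU(2)$ that agrees on each $\gamma_j$, $j\le k$, with the monodromy of $F_j$.

**Step 2: a background frame.** There is a holomorphic map $D:\widetilde M\to SL_2(\mathbb C)$ with monodromy $\rho$ and $D(o)=I$ that has, near every puncture, the form
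$$D=H(z)\operatorname{diag}(z^\lambda,z^{-\lambda})\,U, \tag{10}$$
with $H$ meromorphic, $\lambda$ real and $U\in SU(2)$.

To see this, let $V$ be the flat bundle whose sections are the row vectors $f$ with $f\circ\tau=f\rho(\tau)^{-1}$. Extend $V$ across each puncture by using the rows of a suitable $\operatorname{diag}(z^\lambda,z^{-\lambda})U$ as a frame. The extension is an algebraic bundle on $\overline M$, and the determinant trivializes $\bigwedge^2V$. On the affine curve $M$, a rank two algebraic bundle splits as $\mathcal O\oplus\bigwedge^2V$. So $V|_M$ has an algebraic frame of determinant one. Take this frame as the rows of $D$, and normalize by a constant left factor.

The form $\eta=dD\,D^{-1}$ is single-valued and holomorphic on $M$. Near $p_j$, for $j\le k$, the matrix $H_j=F_jD^{-1}$ is single-valued and has polynomial growth. Hence it is meromorphic.

**Step 3: the period map.** Choose a line bundle $L$ on $\overline M$ with
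$$L^2\cong K\Big(\sum_{j\le k}(m_j+1)p_j+\epsilon p_n\Big),$$
where $\epsilon\in\{0,1\}$ makes the degree even. For a pair $\psi$ of sections of $L$, we regard $N(\psi)$ as a $\mathfrak g$-valued 1-form. If
$$Y^{-1}dY=N(\psi)-\eta,\qquad Y(o)=I, \tag{11}$$
then $F=YD$ satisfies
$$F^{-1}dF=N(D^{-1}\psi),\qquad dF\,F^{-1}=N(Y\psi). \tag{12}$$

As a section of $\mathfrak g\otimes L^2$, the form $\alpha_j$ is nilpotent and nowhere zero on the whole disc $\Delta_j$. So $\alpha_j=N(\sigma_j)$ for a holomorphic pair $\sigma_j$. Put $\psi_j=H_j^{-1}\sigma_j$. Then $H_j^{-1}dH_j=N(\psi_j)-\eta$, and $Z_j=YH_j^{-1}$ satisfies
$$Z_j^{-1}dZ_j=H_j\big(N(\psi)-N(\psi_j)\big)H_j^{-1}. \tag{13}$$

Fix an integer $\kappa$ so large that $\psi-\psi_j=O(z^\kappa)$ has two consequences: the right side of (13) is $O(z^{m_j})dz$, and $|D^{-1}\psi|/|D^{-1}\psi_j|\to1$ at $p_j$.

Let $L'=L(-\kappa\sum_{j\le k}p_j)$. Since $X$ is affine, there is a pair $\psi^\flat$ of algebraic sections of $L$ over $M$ with $\psi^\flat-\psi_j=O(z^\kappa)$ for all $j\le k$. Let $\mathcal A$ be the affine Banach space of pairs $\psi^\flat+\beta$, where $\beta$ is a pair of sections of $L'$ that is continuous on $\Sigma$ and holomorphic in its interior.

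For $\psi\in\mathcal A$, solve (11) along the edges and (13) on the discs. Define
$$\Pi(\psi)=\Big(\Big(Y(\text{end of }\delta_i),\ \int_{\delta_i}N(Y\psi)\Big)_{i\le r},\ \big(Z_j(p_j)\big)_{j\le k}\Big)\in\Gamma^r\times SL_2(\mathbb C)^k.$$
Solutions of linear differential equations depend holomorphically on their coefficients, so $\Pi$ is holomorphic. The value we want is
$$\Pi_*=\Big(\big(I,-2\pi i\Phi(\delta_i)\big)_{i\le r},\ (I)_{j\le k}\Big).$$

**Step 4: a solution on the skeleton.** We construct $\psi_0\in\mathcal A$ with $\Pi(\psi_0)=\Pi_*$. Along each parametrized edge, trivialize $L$ by a square root of $dt$.

On a loop $\delta_i$, parametrized by $[0,1]$, put $\psi_0=Dv$. Here $v$ is given by Lemma 3 for the target $(D(1),-2\pi i\Phi(\delta_i))$, and $D(1)$ is the continuation of $D$ along the loop. By (12), this component of $\Pi$ has the desired value.

On $\Delta_j$, put $\psi_0=\psi_j$. Parametrize the $j$th arc by $[0,2]$. On $[1,2]$, interpolate continuously from $0$ to the boundary value of $\psi_j$. On $[0,1]$, put $\psi_0=Dv$. Then $Z_j(p_j)$ equals $F(1)$ times a matrix independent of $v$. So we can choose $v$ by Lemma 3 to make $Z_j(p_j)=I$.

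A variation inside one edge changes only the component of $\Pi$ belonging to that edge. By Lemma 3, the vectors $d\Pi_{\psi_0}(C\psi_0)$ therefore span the tangent space at $\Pi_*$, where $C$ ranges over the continuous $\mathfrak g$-valued functions supported inside the edges.

Since $\mathfrak g$ has a basis of nilpotent matrices, we can choose constant nilpotent matrices $E_i$ and continuous functions $f_i$, supported inside the edges, such that
$$\text{the vectors }d\Pi_{\psi_0}(f_iE_i\psi_0)\text{ form a basis.} \tag{14}$$

**Step 5: algebraic approximation.** Because $X\setminus\Sigma$ has no relatively compact component, every function that is continuous on $\Sigma$ and holomorphic in its interior is a uniform limit of regular algebraic functions on $X$. This is the Mergelyan–Bishop theorem combined with Runge's theorem on $\overline M$ [Bi, Ro].

The same holds for sections of any algebraic line bundle on $X$. Indeed, choose regular sections $e_i$ of the bundle and $e_i^*$ of its dual with $\sum e_ie_i^*=1$, and approximate the coefficients in $\beta=\sum(\beta e_i^*)e_i$.

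Let $\kappa'$ exceed $\kappa$ plus the pole orders of all the $\psi_j$. Approximate the $f_i$ as sections of $\mathcal O(-\kappa'\sum_{j\le k}p_j)$. We may thus assume that the $f_i$ are regular on $X$, vanish to order at least $\kappa'$ at $p_1,\dots,p_k$, and still satisfy (14). Then
$$A_\zeta=\prod_i(I+\zeta_if_iE_i)$$
is an algebraic map $X\to SL_2(\mathbb C)$, and multiplication by it preserves $\mathcal A$.

By (14) and the implicit function theorem, $\psi_0$ has a neighbourhood $\mathcal U\subset\mathcal A$ with this property: for every $\hat\psi\in\mathcal U$ there is a $\zeta$ such that $\Pi(A_\zeta\hat\psi)=\Pi_*$.

The pole orders of $A_\zeta^{-1}$ are bounded independently of $\zeta$. Together with (10), this gives an exponent $d$, independent of $\zeta$ and $\hat\psi$, such that
$$|D^{-1}A_\zeta\hat\psi|\ge C_\zeta\,|z|^d\,|\hat\psi|,\qquad C_\zeta>0, \tag{15}$$
near $p_{k+1},\dots,p_n$, in local trivializations of $L$.

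We now choose $\hat\psi\in\mathcal U$ in three stages.

1. Approximate $\psi_0-\psi^\flat$ by regular sections of $L'$ on $X$. This gives an algebraic pair in $\mathcal U$.
2. Add to its first component a small multiple of a regular section of $L'$ with sufficiently high poles at $p_{k+1},\dots,p_n$. The first component then has poles of order greater than $d$ at all these points. It has finitely many zeros in $M$.
3. Add to the second component a small generic multiple of a regular section of $L'$ that does not vanish at those zeros.

The resulting pair $\hat\psi$ has no zeros in $M$. Put $\psi=A_\zeta\hat\psi$, with $\zeta$ chosen so that $\Pi(\psi)=\Pi_*$. This pair is meromorphic on $\overline M$, and it is holomorphic and nowhere zero on $M$.

**Step 6: verification.** Solve (11) on $\widetilde M$. The solution $Y$ has trivial monodromy along each $\delta_i$, because $\Pi(\psi)=\Pi_*$. It also has trivial monodromy along $\gamma_j$ for $j\le k$, because $Y=Z_jH_j$ with $Z_j$ holomorphic on $\Delta_j$. So $Y$ is single-valued, and $F=YD$ has monodromy $\rho$.

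By (12), $x=FF^*$ is a conformal CMC-1 immersion of $M$ with $ds=|D^{-1}\psi|^2$.

*Completeness.* At $p_{k+1},\dots,p_n$, estimate (15) gives $ds\ge C|z|^{-2}|dz|$ with $C>0$. At $p_1,\dots,p_k$, the choice of $\kappa$ makes $ds$ asymptotic to the complete metric of the model end.

*Finite total curvature.* The map $g$ is the ratio of the components of $D^{-1}\psi$. By (10), near each puncture it is, up to a rotation of the sphere, either constant or $z^{-2\lambda}$ times a meromorphic function. So its spherical area is finite.

*Regular ends.* For $j\le k$, equation (13) and $Z_j(p_j)=I$ give $Z_j=I+O(z^{m_j+1})$. Since $F=Z_jF_j$,
$$\alpha=dZ_j\,Z_j^{-1}+Z_j\alpha_jZ_j^{-1}=\alpha_j+(\text{a holomorphic form}).$$
So $G$ is meromorphic at $p_j$. The end is regular, has multiplicity $m_j$, and has flux $\Phi(\gamma_j)$.

*Flux.* By (12) and $\Pi(\psi)=\Pi_*$, we also have $\mathrm{Fl}(\delta_i)=\Phi(\delta_i)$. The loops $\delta_i$ and $\gamma_1,\dots,\gamma_k$ generate $H_1(M,\mathbb Z)$. Hence $\mathrm{Fl}=\Phi$. ∎
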